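# Uniaxiality of the pure phases in lattice models of nematic alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rotational symmetry can be broken in the Lebwohl–Lasher model of liquid crystals, and in a large class of ferromagnetic lattice models with spins in a real or complex projective space. In every dimension and at every temperature, an ergodic translation-invariant Gibbs state is either isotropic or uniaxial and prolate. Its symmetry group is exactly the centraliser of its order tensor. Hence there is no biaxial or oblate phase, and no orientational order that the order tensor fails to detect. We first prove that the first Griffiths inequality holds, for neutral observables, in every translation-invariant Gibbs state, including at first-order transitions. We then apply it in all orthonormal frames at once. Finally, we describe the set of all order tensors and show that, for generic couplings, the pure phases form a single orbit.

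## 1. Introduction

A nematic liquid crystal consists of elongated molecules whose axes tend to align. The state of a molecule is a line in $\mathbb R^3$, or equivalently the orthogonal projection $P$ onto this line. Alignment is measured by the order tensor $Q$, the mean of $P-\frac13I_3$. A phase with $Q\neq0$ is called biaxial if $Q$ has three distinct eigenvalues, and uniaxial otherwise. In the uniaxial case it is prolate if the simple eigenvalue is the largest one, and oblate if it is the smallest one. Rod-like molecules with an aligning interaction are expected to form only isotropic and prolate uniaxial phases.

In mean-field theory this is well understood. All critical points of the Maier–Saupe free energy are axially symmetric [7, 15]. For lines in $\mathbb R^N$, their order tensor has at most two distinct eigenvalues [20]. Degond, Diez, Frouvelle and Merino-Aceituno [4] carried the case $N=4$ over to the alignment of rigid bodies by means of quaternions, and determined which equilibria are stable. These works all rest on a closed finite-dimensional equation for $Q$.

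No such equation is available for short-range interactions. The reference model is the one of Lebwohl and Lasher [14]. Angelescu and Zagrebnov [1] proved that it has long-range order at low temperature in dimension $d\geq3$ (see also [3]). Biskup and Chayes [2] compared it with mean-field theory and obtained a first-order transition for large $d$. Van Enter and Shlosman [6] obtained first-order transitions for strongly nonlinear variants when $d\ge2$. The complex analogue is the lattice $\mathbb{CP}^{N-1}$ model of field theory and quantum magnetism [16].

These results show that symmetry is broken, but they do not identify the symmetry that remains. An axially symmetric Gibbs state can be built from axially symmetric boundary conditions, but it could be a mixture of less symmetric phases, and other phases could coexist with it. Periodic Gibbs states have been classified in some models with finitely many orientations [11]. For Ising spins and abelian ferromagnets, classifications at the temperatures where the pressure is differentiable go back to Lebowitz [13], Pfister [17] and Fröhlich and Pfister [8]. They cover lines in the plane. They rely on inequalities of Ginibre type [10], which fail for vector spins with three or more components [18]. To our knowledge, the symmetry of the ordered phases of the Lebwohl–Lasher model has remained undetermined, even at low temperature or in high dimension. The aim of this article is to determine it.

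We start from the formal Hamiltonian
$$
\mathcal H=-\sum_{\{x,y\}:\,|x-y|=1}\operatorname{Tr}(P_xP_y),\qquad x,y\in\mathbb Z^d, \tag{1}
$$
where $P_x$ is a rank-one orthogonal projection in $\mathbb K^N$ and $\mathbb K=\mathbb R$ or $\mathbb C$. Its symmetry group is $G=O(N)$ or $G=U(N)$ respectively. A *pure phase* is a translation-invariant Gibbs state which is ergodic under translations. The following two theorems summarise our results for (1).

**Theorem 1.** *Let $d\geq1$ and $N\geq2$. Let $\nu$ be a pure phase at any inverse temperature $\beta>0$, and let $Q=\nu(P_0)-\frac1NI_N$.*

1. *There are $S\geq0$ and a unit vector $n$ such that $Q=S\left(nn^*-\frac1NI_N\right)$.*
2. *If $S=0$, the measure $\nu$ is invariant under $G$. If $S>0$, it is invariant under $g\in G$ if and only if $g$ preserves the line $\mathbb Kn$.*

This is proved in Section 5 (Theorem 4) for a class of interactions which may be nonlinear, long-range and many-body. The second point concerns the whole measure, hence all correlation functions. It excludes for instance cubatic order, in which the symmetry is broken although $Q=0$.

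**Theorem 2.** *Let $d\ge1$, $N\ge2$ and $\beta>0$.*

1. *There is $S_*\geq0$ such that the order tensors of the translation-invariant Gibbs states are exactly the matrices $S_*(\rho-\frac1NI_N)$, with $\rho$ positive semidefinite of trace one.*
2. *After almost every perturbation of (1) in an explicit family of arbitrarily small $G$-invariant perturbations, either there is one pure phase, which is isotropic, or there is exactly one pure phase for each director $\mathbb Kn$, and no other.*

Precise statements are given in Section 6 (Corollary 6.1 and Theorem 5). That section also treats the lattice model with spins in $SO(3)$.

The proof uses a positivity property which holds in every orthonormal frame. The Boltzmann weight is a series with nonnegative coefficients in the matrix entries $P_x^{ij}$, and each monomial in these entries has a nonnegative integral. This is the classical mechanism of the first Griffiths inequality [10]. It gives no direct information on a Gibbs state with arbitrary boundary conditions, and the main step is to transfer it to all translation-invariant Gibbs states. For a pure phase we then get
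$$
Q^{12}Q^{23}Q^{31}\geq0\quad\text{in every orthonormal frame},
$$
and only zero and the prolate uniaxial tensors have this property.

The transfer uses the description of Gibbs states as tangents to the pressure [9, 12] and auxiliary variables of Edwards–Sokal type [5]. We also borrow from [13, 17] the idea of propagating an equality between two states from one observable to many. There the first equality comes from differentiability of the pressure. Here it is the fact that both states have mass one, so no temperature is exceptional. The use of positivity to restrict symmetry breaking is also familiar from the work of Vafa and Witten [19].

The article is organised as follows. Section 2 presents the models and the facts on Gibbs states that we use. Section 3 contains the algebraic preliminaries. In Section 4 we determine the signs of the correlations, and in Section 5 we deduce the symmetry of the pure phases. Section 6 gives the macroscopic consequences.

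**Notations.**

- The inner product $\langle\cdot,\cdot\rangle$ on $\mathbb K^N$ is linear in its second argument. A *frame* is an orthonormal basis.
- $\mathcal P=\{\sigma\sigma^*:\sigma\in\mathbb K^N,\ |\sigma|=1\}$. The group $G$ acts on it by $P\mapsto gPg^*$, and $dP$ is the invariant probability measure.
- $\Omega=\mathcal P^{\mathbb Z^d}$. The group $G$ acts on all sites at once. We write $P_x=\sigma_x\sigma_x^*$.
- $\theta_xf$ is the translate by $x$ of a function $f$, so that $\theta_xP_y=P_{x+y}$.
- $\operatorname{supp}f$ is the finite set of sites involved in a local function $f$.
- $B_L=\{-L,\dots,L\}^d$, and $\nu(f)=\int f\,d\nu$.

## 2. The Lebwohl–Lasher model and other related models of alignment

In this section we define the class of interactions and recall two standard results on Gibbs states.

### 2.1 A review of the different interactions

A *trace product* is a finite product of functions of the form $\operatorname{Tr}(P_{x_1}\cdots P_{x_k})$. Trace products are $G$-invariant and have modulus at most one. They form a countable set $\mathcal T$.

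We describe an interaction by a function $h$ on $\Omega$, the formal Boltzmann weight being $\exp\sum_x\theta_xh$. The temperature is included in $h$.

**Definition 2.1 (Ferromagnetic interaction).** An interaction is *ferromagnetic* if it has the form
$$
h=\sum_{z\in D}\log w_z\big(\operatorname{Tr}(P_0P_z)\big)+h_1,\qquad h_1=\sum_{\tau\in\mathcal T}c_\tau\operatorname{Re}\tau, \tag{2}
$$
where:

- $D\subset\mathbb Z^d\setminus\{0\}$ is finite and generates the group $\mathbb Z^d$;
- $w_z(s)=\sum_{k\geq0}b_k(z)s^k$ is not a polynomial, with $b_k(z)\geq0$, $b_0(z)>0$ and $\sum_kb_k(z)<\infty$;
- $c_\tau\geq0$ and $\sum_\tau c_\tau|\operatorname{supp}\tau|<\infty$.

With $D$ the canonical basis and $h_1=0$, this includes the following models for every $\beta>0$.

| Model | $w_z(s)$ |
|---|---|
| Lebwohl–Lasher and $\mathbb{CP}^{N-1}$ models (1) | $e^{\beta s}$ |
| Nonlinear models of [6], with $p\ge1$ an integer | $\exp\big(\beta(\frac{1+s}2)^p\big)$ |
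| Models with a $\mathbb Z_2$ or $U(1)$ link variable integrated out (see [16]) | $\cosh(\beta\sqrt s)$, $\ I_0(\beta\sqrt s)$ |
| Onsager's kernel between neighbours | $\exp(-\beta\sqrt{1-s})$ |

Here $I_0$ is the modified Bessel function. The term $h_1$ allows long-range and many-body couplings.

### 2.2 Gibbs states and pressure

We will need a slightly more general spin space. Let $E$ be a compact metric space with a reference probability measure. Let $h=\sum_a\varphi_a$ be a countable sum of real continuous local functions on $E^{\mathbb Z^d}$ with $\sum_a|\operatorname{supp}\varphi_a|\,\|\varphi_a\|_\infty<\infty$.

A probability measure is a *Gibbs state* if, for each finite $\Lambda$, the conditional law of the spins in $\Lambda$ given the others has a density proportional to $\exp\sum\theta_x\varphi_a$. The sum runs over the translates whose support meets $\Lambda$. We write $\mathcal G(h)$ for the set of translation-invariant Gibbs states. The following is classical; see [9, Chapters 14–16] or [12].

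**Proposition 2.1.**

1. *The set $\mathcal G(h)$ is nonempty, convex and weakly compact. Its extreme points are its ergodic elements. Each of its elements is the barycentre of a unique probability measure on these extreme points.*
2. *The pressure*
$$
p(h)=\lim_{L\to\infty}\frac1{|B_L|}\log\int\exp\Big(\sum_{x\in B_L}\theta_xh\Big)
$$
*exists, the integral being taken with respect to the product of the reference measures. It is convex in $h$ and $1$-Lipschitz for the uniform norm. For every real continuous local function $f$,*
$$
\lim_{s\downarrow0}\frac{p(h+sf)-p(h)}s=\max_{\nu\in\mathcal G(h)}\nu(f). \tag{3}
$$

From now on $h$ is a ferromagnetic interaction and $\mathcal G=\mathcal G(h)$. The group $G$ acts on $\mathcal G$ and preserves ergodicity.

## 3. Preliminaries: frames and monomials

In this section we fix a frame $e=(e_1,\dots,e_N)$ and write
$$
\sigma_x^i=\langle e_i,\sigma_x\rangle,\qquad P_x^{ij}=\langle e_i,P_xe_j\rangle=\sigma_x^i\,\overline{\sigma_x^j}.
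$$
We denote by $T$ the group of the elements $t=\operatorname{diag}(t_1,\dots,t_N)$ of $G$ which are diagonal in this frame.

### 3.1 Monomials and charges

A *monomial* is a finite, possibly empty, product of entries $P_x^{ij}$. It is *diagonal* if it is a product of entries $P_x^{ii}$. The conjugate of a monomial is a monomial. By the Stone–Weierstrass theorem, the monomials span a dense subspace of $C(\Omega)$.

Let $\mathbb A=\mathbb Z$ if $\mathbb K=\mathbb C$, and $\mathbb A=\mathbb Z/2\mathbb Z$ if $\mathbb K=\mathbb R$. The group of *charges* is
$$
\mathcal C=\{q\in\mathbb A^N:\ q_1+\dots+q_N=0\}.
$$
Let $(\varepsilon_i)$ be the canonical basis of $\mathbb A^N$. Every charge is a sum of *roots* $\varepsilon_i-\varepsilon_j$, $i\neq j$.

**Definition 3.1.** The *local charge* $q_x(m)$ of a monomial $m$ at the site $x$ is the sum of $\varepsilon_i-\varepsilon_j$ over its factors $P_x^{ij}$. Its *charge* is $q(m)=\sum_xq_x(m)$. It is *neutral* if $q(m)=0$.

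The action of $t\in T$ at the single site $x$ multiplies $m$ by $t^{q_x(m)}$, where $t^q=\prod_it_i^{q_i}$. Its action on all sites multiplies $m$ by $t^{q(m)}$. Hence a probability measure on $\Omega$ is $T$-invariant if and only if all non-neutral monomials have mean zero.

**Lemma 3.1.**

1. *Every monomial has a nonnegative integral with respect to $\prod_xdP_x$.*
2. *If $m$ and $m'$ have the same local charges, then $mr=m'r'$ for some diagonal monomials $r$ and $r'$.*

*Proof.* It is enough to consider one site. With multi-index notation, a monomial is $\sigma^a\bar\sigma^b$ with charge $a-b$ in the complex case. It is $\sigma^a$ with charge $a$ modulo $2$ in the real case.

If the charge is nonzero, the integral vanishes by $T$-invariance. If it is zero, the monomial is a product of factors $|\sigma^i|^2$. This proves the first point.

For the second point in the complex case, let $m=\sigma^a\bar\sigma^b$ and $m'=\sigma^{a'}\bar\sigma^{b'}$ with $a+b'=a'+b$. Take $r=\sigma^{b'}\bar\sigma^{b'}$ and $r'=\sigma^b\bar\sigma^b$. In the real case, let $c_i=\max(a_i,a_i')$. Take $r=\sigma^{c-a}$ and $r'=\sigma^{c-a'}$, whose exponents are all even. ∎

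### 3.2 Expansion of the Boltzmann weights

A function is *of positive type* if it is a series of monomials $\sum_ma_mm$ with $a_m\geq0$ and $\sup_\Omega\sum_ma_m|m|<\infty$. Such a series can be integrated term by term against any finite measure. This class is stable under sums, products, translations and the exponential.

We have
$$
\operatorname{Tr}(P_{x_1}\cdots P_{x_k})=\sum_{i_1,\dots,i_k}P_{x_1}^{i_1i_2}P_{x_2}^{i_2i_3}\cdots P_{x_k}^{i_ki_1}. \tag{4}
$$
These monomials are neutral. With $x_{k+1}=x_1$, the sum of their moduli is $\prod_{l}\sum_i|\sigma_{x_l}^i||\sigma_{x_{l+1}}^i|\leq1$. It follows that $h_1$ is of positive type. So are
$$
W=\prod_{z\in D}w_z\big(\operatorname{Tr}(P_0P_z)\big)\qquad\text{and}\qquad W_\Lambda=\prod_{x\in\Lambda}\theta_xW
$$
for every finite $\Lambda$, with $W_\emptyset=1$. The functions $W_\Lambda$ are continuous, positive and $G$-invariant.

Let $\mathcal M_\Lambda$ be the set of monomials which have a positive coefficient when $W_\Lambda$ is expanded by means of (4).

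**Lemma 3.2.** *Let $m$ and $m'$ be monomials with the same charge. There is a finite set $\Lambda$ with the following property: for every $v'\in\mathcal M_\Lambda$ there is $v\in\mathcal M_\Lambda$ such that $mv$ and $m'v'$ have the same local charges.*

*Proof.* For $x\ne y$, the monomials of $(\operatorname{Tr}P_xP_y)^k$ are the products $\prod_{l\leq k}P_x^{i_lj_l}P_y^{j_li_l}$. Each has local charges $q$ at $x$ and $-q$ at $y$, for some $q\in\mathcal C$. Any given $q$ occurs for all large $k$, since factors with $i_l=j_l$ are allowed.

The $w_z$ are not polynomials, so every $q$ occurs on every bond $(x,x+z)$ with $x\in\Lambda$ and $z\in D$. The configurations of local charges of the elements of $\mathcal M_\Lambda$ therefore form the group
$$
\Gamma_\Lambda=\Big\{\sum_{x\in\Lambda,\,z\in D}q_{x,z}\,(\mathbf 1_{x}-\mathbf 1_{x+z}):\ q_{x,z}\in\mathcal C\Big\}.
$$

Since $D$ generates $\mathbb Z^d$, we can choose $\Lambda$ so that these bonds connect all the sites of $X=\operatorname{supp}m\cup\operatorname{supp}m'$. Then $\Gamma_\Lambda$ contains every configuration which is supported in $X$ and has sum zero. In particular it contains $(q_x(m')-q_x(m))_x$. Adding the local charges of $v'$ gives another element of $\Gamma_\Lambda$, and we take for $v$ a monomial with these local charges. ∎

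## 4. Signs of the correlations in a Gibbs state

In this section the frame is still fixed and arbitrary. We show that translation-invariant Gibbs states inherit the positivity of Lemma 3.1.

### 4.1 Statement and reduction to a comparison between two states

**Theorem 3 (Signs of the correlations).** *Let $\nu\in\mathcal G$.*

1. *For every neutral monomial $m$, we have $\nu(m)\geq0$.*
2. *If $\nu$ is ergodic and $q(m_1)+\dots+q(m_k)=0$, then $\nu(m_1)\cdots\nu(m_k)\geq0$.*
3. *If $\nu$ is ergodic and one monomial of charge $q\neq0$ has mean zero, then all monomials of charge $q$ have mean zero.*

Here and below, a complex number which appears in an inequality is asserted to be real. The proof compares $\nu$ with a second Gibbs state.

**Definition 4.1 (Domination).** Let $\nu,\nu'\in\mathcal G$. We say that $\nu'$ *dominates* $\nu$ if
$$
\big|\nu(m/W_\Lambda)\big|\leq\nu'(m/W_\Lambda) \tag{5}
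$$
for every monomial $m$ and every finite set $\Lambda$, including $\Lambda=\emptyset$.

Dividing by $W_\Lambda$ amounts to removing finitely many bonds from the model. The proofs of the next two propositions are deferred to Sections 4.2 and 4.3.

**Proposition 4.1 (Existence of a dominating state).** *Every $\nu\in\mathcal G$ is dominated by some $\nu'\in\mathcal G$.*

**Proposition 4.2 (Propagation of equality).** *Assume that $\nu'$ dominates $\nu$ and that $\nu(m)=\nu'(m)$ for some monomial $m$. Then $\nu(m')=\nu'(m')$ for every monomial $m'$ with the same charge as $m$.*

*Proof (of Theorem 3).* Let $\nu'$ dominate $\nu$. Proposition 4.2 with $m=1$ gives
$$
\nu(u)=\nu'(u)\geq0\quad\text{for every neutral monomial }u. \tag{6}
$$
This is the first point.

Assume now that $\nu$ is ergodic, and write $[m]_L=|B_L|^{-1}\sum_{x\in B_L}\theta_xm$. These averages are bounded by one and converge to $\nu(m)$ in $L^2(\nu)$. Therefore
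$$
\nu(m_1)\cdots\nu(m_k)=\lim_{L\to\infty}\nu\big([m_1]_L\cdots[m_k]_L\big).
$$
If the charges add up to zero, the product on the right is a convex combination of neutral monomials. The second point follows from (6).

For the third point, let $q(m)=q\ne0$ and $\nu(m)=0$. The function $|[m]_L|^2$ is a combination of neutral monomials. By translation invariance of $\nu'$ and (6),
$$
|\nu'(m)|^2\leq\nu'\big(|[m]_L|^2\big)=\nu\big(|[m]_L|^2\big)\longrightarrow0,
$$
so $\nu'(m)=0$.

Let $\nu^\circ\in\mathcal G$ be the average of $\nu$ over $T$. For a monomial $u$, the number $\nu^\circ(u/W_\Lambda)$ equals $\nu(u/W_\Lambda)$ if $u$ is neutral, and zero otherwise. Thus $\nu'$ dominates $\nu^\circ$, and $\nu^\circ(m)=0=\nu'(m)$. For every $m'$ of charge $q$, Proposition 4.2 then gives $\nu'(m')=\nu^\circ(m')=0$. We conclude with $|\nu(m')|\leq\nu'(m')$. ∎

### 4.2 Proof of Proposition 4.1

**Step 1. Auxiliary variables.** Let $\kappa=\frac12\prod_{z\in D}b_0(z)$. The function $W-\kappa$ is of positive type and is at least $\kappa$. We add a variable $\omega_x\in\{0,1\}$ at each site, with uniform reference measure, and consider the interaction
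$$
\widehat h=\log\big(\kappa\,\mathbf 1_{\{\omega_0=0\}}+(W-\kappa)\,\mathbf 1_{\{\omega_0=1\}}\big)+h_1 .
$$
Proposition 2.1 applies to it, with $E=\mathcal P\times\{0,1\}$.

For $\mu\in\mathcal G$, define $\widehat\mu$ as follows. The configuration $P$ has law $\mu$. Given $P$, the $\omega_x$ are independent, and $\omega_x=0$ with probability $\kappa/\theta_xW$. The map $\mu\mapsto\widehat\mu$ is a bijection from $\mathcal G$ onto $\mathcal G(\widehat h)$; this is checked in Appendix A. By construction,
$$
\widehat\mu\big(\kappa^{-|\Lambda|}\,m\,\mathbf 1_{\{\omega=0\text{ on }\Lambda\}}\big)=\mu(m/W_\Lambda). \tag{7}
$$

**Step 2. A comparison of pressures.** Fix finitely many pairs $(m_j,\Lambda_j)$, $1\leq j\leq k$, and complex numbers $a_j$. Let $f_j$ be the function integrated on the left of (7) for the pair $(m_j,\Lambda_j)$, and set
$$
f=\operatorname{Re}\sum_ja_jf_j,\qquad f^+=\operatorname{Re}\sum_j|a_j|f_j .
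$$

Fix $\omega$ and $s\geq0$. The function $\exp\sum_{x\in B_L}\theta_x\widehat h$ is of positive type in $P$. Write $\operatorname{Re}(am)=\frac12(am+\bar a\bar m)$ and expand $\exp(s\sum_{x\in B_L}\theta_xf)$ as a series of monomials. Replacing the coefficient of each term by its modulus gives the expansion of $\exp(s\sum_{x\in B_L}\theta_xf^+)$. By the first point of Lemma 3.1,
$$
\int\exp\Big(\sum_{x\in B_L}\theta_x(\widehat h+sf)\Big)\prod_ydP_y\ \leq\ \int\exp\Big(\sum_{x\in B_L}\theta_x(\widehat h+sf^+)\Big)\prod_ydP_y .
$$

We average over $\omega$ and let $L\to\infty$. This gives $p(\widehat h+sf)\leq p(\widehat h+sf^+)$, with equality at $s=0$. By (3) and Step 1,
$$
\widehat\nu(f)\leq\max_{\mu\in\mathcal G}\widehat\mu(f^+).
$$

Given $\lambda_j\geq0$, choose $a_j$ of modulus $\lambda_j$ such that $a_j\,\nu(m_j/W_{\Lambda_j})\geq0$. By (7) we obtain
$$
\sum_j\lambda_j\big|\nu(m_j/W_{\Lambda_j})\big|\ \leq\ \max_{\mu\in\mathcal G}\sum_j\lambda_j\operatorname{Re}\mu(m_j/W_{\Lambda_j}). \tag{8}
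$$

**Step 3. Separation and compactness.** Let $K$ be the set of $y\in\mathbb R^k$ for which some $\mu\in\mathcal G$ satisfies $y_j\leq\operatorname{Re}\mu(m_j/W_{\Lambda_j})$ for all $j$. It is closed and convex, because $\mathcal G$ is compact and convex. A linear form which is bounded above on $K$ has nonnegative coefficients. By (8), no linear form strictly separates the point $\big(|\nu(m_j/W_{\Lambda_j})|\big)_j$ from $K$. This point therefore belongs to $K$.

We have shown that the closed sets
$$
\big\{\mu\in\mathcal G:\ |\nu(m/W_\Lambda)|\leq\operatorname{Re}\mu(m/W_\Lambda)\big\},
$$
indexed by the pairs $(m,\Lambda)$, have the finite intersection property. By compactness they have a common element $\mu$.

If $\mathbb K=\mathbb R$, we take $\nu'=\mu$. If $\mathbb K=\mathbb C$, conjugating all the entries $P_x^{ij}$ preserves $dP$ and each term of (2), hence it preserves $\mathcal G$. We take for $\nu'$ the average of $\mu$ and its image. Then $\nu'(m/W_\Lambda)=\operatorname{Re}\mu(m/W_\Lambda)$, and (5) holds. ∎

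### 4.3 Proof of Proposition 4.2

Let $\Lambda$ be given by Lemma 3.2. Consider the finite signed measure
$$
\delta(f)=\nu'(f/W_\Lambda)-\nu(f/W_\Lambda).
$$
By (5), every monomial $u$ satisfies $\operatorname{Re}\delta(u)\geq0$, and $\operatorname{Re}\delta(u)=0$ implies $\delta(u)=0$. We call $u$ *null* if $\delta(u)=0$. Thus, if $\delta$ vanishes on a function of positive type, every monomial with a positive coefficient in that function is null.

We claim that whether a monomial is null depends only on its local charges. By the second point of Lemma 3.1, it suffices to show that, for a diagonal monomial $r$, the monomial $u$ is null if and only if $ur$ is null.

Assume that $u$ is null. Since $u=\sum_iuP_x^{ii}$, each $uP_x^{ii}$ is null. By induction, $ur$ is null.

Assume that $ur$ is null. By the previous implication, $ur^k$ is null for all $k\geq1$. Hence
$$
\delta\big(u\,(1-(1-r)^k)\big)=0\qquad\text{for all }k\geq1.
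$$
The one-site marginals of a Gibbs state are absolutely continuous with respect to $dP$. Therefore $0<r\leq1$ almost everywhere for both $\nu$ and $\nu'$. Dominated convergence gives $\delta(u)=0$, and the claim is proved.

By assumption, $\delta(mW_\Lambda)=\nu'(m)-\nu(m)=0$. So $mv$ is null for all $v\in\mathcal M_\Lambda$. By Lemma 3.2 and the claim, $m'v'$ is null for all $v'\in\mathcal M_\Lambda$. Summing the expansion of $W_\Lambda$, we get
$$
\nu'(m')-\nu(m')=\delta(m'W_\Lambda)=0.\qquad∎
$$

## 5. Symmetry of the pure phases

The dominating state depends on the frame, but the conclusions of Theorem 3 involve only $\nu$ and hold in every frame. We now let the frame vary. For $\nu\in\mathcal G$ we write $Q(\nu)=\nu(P_0)-\frac1NI_N$.

**Theorem 4 (Symmetry of the pure phases).** *Let $d\geq1$, $N\geq2$, and let $\nu$ be a pure phase of a ferromagnetic interaction. Then*
$$
Q(\nu)=S\Big(nn^*-\frac1NI_N\Big) \tag{9}
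$$
*for some $S\geq0$ and some unit vector $n$. An element of $G$ leaves $\nu$ invariant if and only if it commutes with $Q(\nu)$.*

When $S>0$, the symmetry group of $\nu$ is therefore $O(1)\times O(N-1)$ in the real case and $U(1)\times U(N-1)$ in the complex case.

An element which preserves $\nu$ clearly commutes with $Q=Q(\nu)$. We prove (9) in Section 5.1 and the converse implication in Section 5.2.

### 5.1 Eigenvalues of the order tensor

Let $\lambda_1\geq\dots\geq\lambda_N$ be the eigenvalues of $Q$, with orthonormal eigenvectors $v_1,\dots,v_N$. It is enough to prove that $\lambda_2=\lambda_N$. Then (9) holds with $n=v_1$ and $S=\lambda_1-\lambda_N$. We may assume that $N\geq3$.

In any frame, the charges of $P_0^{12}$, $P_0^{23}$ and $P_0^{31}$ add up to zero. The second point of Theorem 3 gives
$$
Q^{12}Q^{23}Q^{31}\geq0. \tag{10}
$$

Choose a frame whose first three vectors are determined by
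$$
v_1=\frac{e_1-e_2}{\sqrt2},\qquad v_2=\frac{e_1+e_2-2e_3}{\sqrt6},\qquad v_N=\frac{e_1+e_2+e_3}{\sqrt3}.
$$
Set $a=\lambda_1-\lambda_2\geq0$ and $b=\lambda_2-\lambda_N\geq0$. On the span of these vectors, $Q$ equals $\lambda_2I+a\,v_1v_1^*-b\,v_Nv_N^*$. Hence
$$
Q^{12}=-\frac a2-\frac b3,\qquad Q^{23}=Q^{31}=-\frac b3 .
$$
Their product is negative unless $b=0$. So (10) gives $\lambda_2=\lambda_N$.

### 5.2 Invariance of the state and conclusion

Every unitary matrix is diagonal in some frame, and every orthogonal matrix is a product of reflections. Consequently the groups $T$ attached to all frames generate $G$. Likewise, those attached to the frames with $e_1=n$ generate the stabiliser of $\mathbb Kn$. It remains to show that non-neutral monomials have mean zero in the relevant frames.

***Case 1. $S>0$.***

Consider first a frame in which all the coordinates $n^i=\langle e_i,n\rangle$ are positive. For $i\neq j$ we have $\nu(P_0^{ij})=Sn^in^j>0$. Given a monomial $m$, write $-q(m)$ as a sum of roots $\varepsilon_{i_l}-\varepsilon_{j_l}$. Theorem 3 gives $\nu(m)\prod_l\nu(P_0^{i_lj_l})\geq0$. Hence, in such a frame,
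$$
\nu(m)\geq0\quad\text{for every monomial }m. \tag{11}
$$

Now let $e$ be a frame with $e_1=n$. Choose unit vectors $n_k\to n$ with positive coordinates in $e$, and $g_k\in G$ with $g_k\to I_N$ and $g_kn_k=n$. In the frame $g_ke$ the vector $n$ has positive coordinates. The mean of a monomial with given indices depends continuously on the frame. Therefore (11) holds in every frame with $e_1=n$.

Let $m$ have charge $q\neq0$ in such a frame. Since the coordinates of $q$ add up to zero, $q_j\neq0$ for some $j\geq2$. There is thus $t\in T$ with $t_1=1$ and $t^q=-1$. The frame $te$ also begins with $n$, and passing from $e$ to $te$ changes $m$ into $-m$. By (11), $\nu(m)\geq0$ and $-\nu(m)\geq0$. Hence $\nu(m)=0$.

***Case 2. $S=0$.***

In every frame, $\nu(P_0^{ij})=0$ for $i\neq j$. By the third point of Theorem 3, every monomial whose charge is a root has mean zero, in every frame.

For $k\geq1$ and $v\in\mathbb K^N$, let $\psi_k(v)=\nu\big(\langle v,P_0v\rangle^k\big)$. Let $v,w$ be orthonormal and set $v(s)=v\cos s+w\sin s$. In a frame beginning with $v(s)$ and $v'(s)$,
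$$
\frac d{ds}\psi_k(v(s))=2k\operatorname{Re}\nu\big((P_0^{11})^{k-1}P_0^{21}\big)=0 .
$$
For fixed $v$, every unit vector is of the form $v(s)$ for some $w$ and $s$, up to a scalar of modulus one. So $\psi_k$ is constant on the unit sphere, and by homogeneity
$$
\nu\big(|\langle v,\sigma_0\rangle|^{2k}\big)=C_k|v|^{2k}\qquad\text{for all }v\in\mathbb K^N. \tag{12}
$$

Fix any frame and compare the coefficients of these two polynomials.

- In the complex case, let $|a|=|b|=k$. The coefficient of $\bar v^av^b$ on the left is a positive multiple of $\nu(\sigma_0^a\bar\sigma_0^b)$. On the right it vanishes unless $a=b$.
- In the real case, let $|a|=2k$. The coefficient of $v^a$ on the left is a positive multiple of $\nu(\sigma_0^a)$. On the right it vanishes unless all the $a_i$ are even.

Thus all non-neutral monomials supported at the origin have mean zero. Every nonzero charge is carried by such a monomial. By the third point of Theorem 3, all non-neutral monomials have mean zero. This completes the proof of Theorem 4. ∎

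**Remark 5.1.** For the Lebwohl–Lasher model with $\mathbb K=\mathbb R$, $N=3$, $d\geq3$ and $\beta$ large, some state of $\mathcal G$ has a nonzero order tensor [1]; see also [2, Section 2.3]. The same is then true of some pure phase, so Case 1 does occur.

## 6. Macroscopic description of the phases

We now draw three consequences of Theorem 4. The first two give Theorem 2.

### 6.1 Order tensors and response to a weak field

Write $S(\nu)$ for the number $S$ in (9). For a unit vector $e_1$, define
$$
S_*=\frac N{N-1}\max_{\nu\in\mathcal G}\langle e_1,Q(\nu)e_1\rangle .
$$
Up to the factor $N/(N-1)$, this is the scalar order parameter used in [2].

**Corollary 6.1.** *Let $h$ be a ferromagnetic interaction.*

1. *The number $S_*$ is the maximum of $S(\nu)$ over the pure phases, and*
$$
\{Q(\nu):\nu\in\mathcal G\}=\Big\{S_*\Big(\rho-\frac1NI_N\Big):\ \rho=\rho^*\geq0,\ \operatorname{Tr}\rho=1\Big\}. \tag{13}
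$$
2. *If $H$ is self-adjoint and traceless, with largest eigenvalue $\lambda_{\max}(H)$, then*
$$
p\big(h+s\operatorname{Tr}(HP_0)\big)=p(h)+s\,S_*\lambda_{\max}(H)+o(s)\qquad\text{as }s\downarrow0 .
$$

*Proof.* For a pure phase, (9) gives $\langle e_1,Q(\nu)e_1\rangle\leq\frac{N-1}NS(\nu)$, with equality after a suitable rotation of $\nu$. The maximum defining $S_*$ is attained at an extreme point of $\mathcal G$. Hence $S_*=\max S(\nu)$.

The right-hand side of (13) is the convex hull of the matrices $S_*(nn^*-\frac1NI_N)$. It is contained in the left-hand side, because $\mathcal G$ is convex and $G$-invariant. It is also compact and contains $0$, so it contains every matrix (9) with $0\le S\leq S_*$. The ergodic decomposition gives the reverse inclusion.

The second point follows from (3) and (13). ∎

### 6.2 Uniqueness up to rotations for generic couplings

Let $h$ be ferromagnetic. Choose numbers $\eta_\tau>0$, as small as we wish, with $\sum_{\tau\in\mathcal T}\eta_\tau|\operatorname{supp}\tau|<\infty$. For $\xi\in[0,1]^{\mathcal T}$, the interaction
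$$
h_\xi=h+\sum_{\tau\in\mathcal T}\eta_\tau\xi_\tau\operatorname{Re}\tau
$$
is ferromagnetic. We combine Theorems 3 and 4 with the usual convexity argument for the Gibbs phase rule [12].

**Theorem 5 (Generic phase structure).** *For almost every $\xi$ with respect to the product Lebesgue measure, one of the following holds.*

1. *The set $\mathcal G(h_\xi)$ consists of one state, which is $G$-invariant.*
2. *The pure phases form one $G$-orbit, and $\nu\mapsto nn^*$ is a bijection from this orbit onto $\mathcal P$.*

*Proof.* The function $\xi\mapsto p(h_\xi)$ is continuous and convex. When all coordinates but one are fixed, it is differentiable outside a countable set. By Fubini's theorem, all its partial derivatives exist at almost every $\xi$. Fix such a $\xi$ with all coordinates in $(0,1)$.

By (3) applied to $\pm\operatorname{Re}\tau$, the number $\nu(\operatorname{Re}\tau)$ is the same for all $\nu\in\mathcal G(h_\xi)$. By (4), $\tau$ is a sum of neutral monomials, so $\nu(\tau)$ is real by Theorem 3. Thus all states of $\mathcal G(h_\xi)$ agree on the trace products.

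Every $G$-invariant polynomial in the entries of the $P_x$ is a linear combination of trace products. Indeed, by the first fundamental theorem of invariant theory [21], it is a polynomial in the inner products $\langle\sigma_x,\sigma_y\rangle$. Average it over the multiplication of each $\sigma_x$ by a scalar of modulus one. The surviving products of inner products correspond to multigraphs with even degrees in the real case, and with equal in- and out-degrees in the complex case. Such a multigraph is a union of cycles, and
$$
\langle\sigma_{x_1},\sigma_{x_2}\rangle\cdots\langle\sigma_{x_k},\sigma_{x_1}\rangle=\operatorname{Tr}(P_{x_1}\cdots P_{x_k}).
$$

It follows that any two pure phases $\nu_1$ and $\nu_2$ have the same average over $G$. This average has an ergodic decomposition carried by the orbit of $\nu_1$, and one carried by the orbit of $\nu_2$. By uniqueness, the two orbits coincide. By Theorem 4, this orbit is a point if $S=0$ and is in bijection with $\mathcal P$ if $S>0$. ∎

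### 6.3 Alignment of rigid bodies on a lattice

Consider spins $A_x\in SO(3)$, with the Haar measure and the weight $\exp(\beta\operatorname{Tr}(A_x^TA_y))$ on each nearest-neighbour bond. This is the $SO(3)$ principal chiral model. In its mean-field counterpart, the equilibria have a mean of the form $\alpha R$, with $R\in SO(3)$ and $\alpha$ of either sign, or a mean of rank one. Those with $\alpha<0$ and those of rank one are unstable [4]. The next result shows that they have no analogue among the pure phases of the lattice model.

**Corollary 6.2.** *For all $d\ge1$ and $\beta>0$, every pure phase $\nu$ of this model satisfies $\nu(A_0)=SR$ with $S\geq0$ and $R\in SO(3)$. It is invariant under the maps*
$$
A\mapsto UA\,R^TU^TR\quad(U\in SO(3))\qquad\text{and}\qquad A\mapsto RA^TR,
$$
*applied at all sites. If $S=0$, it is invariant under all left and right multiplications.*

*Proof.* We use the following form of the correspondence with unit quaternions [4, Proposition 4.3]. There is a group isomorphism $\Phi:\mathbb S^3/\pm1\to SO(3)$ which preserves the uniform measures. There is also a linear isomorphism $\phi$ from the real $3\times3$ matrices onto the traceless symmetric $4\times4$ matrices such that
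$$
\phi(\Phi(\sigma))=\sigma\sigma^T-\tfrac14I_4,\qquad\operatorname{Tr}\big(J^T\Phi(\sigma)\big)=4\langle\sigma,\phi(J)\sigma\rangle .
$$

In particular $\operatorname{Tr}(\Phi(\sigma)^T\Phi(\sigma'))=4\langle\sigma,\sigma'\rangle^2-1$. The model is therefore (1) with $\mathbb K=\mathbb R$ and $N=4$, at inverse temperature $4\beta$. By (9),
$$
\phi(\nu(A_0))=Q(\nu)=S\,\phi(\Phi(n)),
$$
so $\nu(A_0)=SR$ with $R=\Phi(n)$.

If $U=\Phi(u)$, the two maps in the statement correspond to $\sigma\mapsto u\sigma\bar n\bar un$ and $\sigma\mapsto n\bar\sigma n$, where the bar is quaternion conjugation. These are orthogonal maps which fix $n$. All left and right multiplications also correspond to orthogonal maps. Theorem 4 concludes the proof. ∎

## 7. Conclusion

We have shown that ferromagnetic lattice models on real and complex projective spaces can break their rotational symmetry in only one way. A pure phase is isotropic, or it is prolate and keeps the full symmetry of its director. The proof uses convexity of the pressure and positivity of the monomial expansion in every frame. It needs no small parameter, no reflection positivity and no second Griffiths inequality.

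Some questions remain open. For the unperturbed Lebwohl–Lasher model, we have not proved that the pure phases form a single orbit away from transition points. Theorem 5 gives this only for generic perturbations. Gibbs states which are not translation invariant are outside the scope of the method. Finally, the analogue of Corollary 6.2 for $SO(n)$ or $U(n)$ with general $n$ would need another idea, since monomials in the entries of a Haar-distributed matrix can have a negative mean.

## Appendix A. Gibbs states of the model with auxiliary variables

We prove the statement used in Step 1 of Section 4.2.

**Lemma A.1.** *The map $\mu\mapsto\widehat\mu$ is a bijection from $\mathcal G(h)$ onto $\mathcal G(\widehat h)$.*

*Proof.* The map is injective and preserves translation invariance. Let $V_x=\kappa$ if $\omega_x=0$, and $V_x=\theta_xW-\kappa$ if $\omega_x=1$. The variable $\omega_x$ enters the weights of $\widehat h$ only through $V_x$, and $\sum_{\omega_x}V_x=\theta_xW$.

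For a finite set $X$, let $Y\supset X$ be a finite set containing every $x$ such that $\theta_xW$ involves a site of $X$. Let $H_X$ be the sum of the translates of the terms of $h_1$ which involve a site of $X$. Consider the following property:

$(\ast)$ the conditional law of $(P_X,\omega_Y)$ given all other variables has a density proportional to $e^{H_X}\prod_{x\in Y}V_x$.

A Gibbs state of $\widehat h$ satisfies $(\ast)$: condition the Gibbs property in $Y$ on $P_{Y\setminus X}$. Conversely, $(\ast)$ gives the Gibbs property in $X$ after conditioning on $\omega_{Y\setminus X}$.

Let $\mu\in\mathcal G(h)$. Under $\widehat\mu$, the conditional law of $\omega_{Y^c}$ given $P$ does not depend on $P_X$. Hence the law of $P_X$ given $(P_{X^c},\omega_{Y^c})$ has a density proportional to $e^{H_X}\prod_{x\in Y}\theta_xW$. Multiplying by the conditional probability $\prod_{x\in Y}V_x/\theta_xW$ of $\omega_Y$ gives $(\ast)$. Thus $\widehat\mu\in\mathcal G(\widehat h)$.

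Now let $\pi\in\mathcal G(\widehat h)$, and let $\mu$ be the law of $P$ under $\pi$. By $(\ast)$, given $P$ and $\omega_{Y^c}$, the variables $\omega_x$ for $x\in Y$ are independent, with probabilities $V_x/\theta_xW$. Since $Y$ can be arbitrarily large, the law of $\omega$ given $P$ is the one used to define $\widehat\mu$.

Summing $(\ast)$ over $\omega_Y$ shows that the law of $P_X$ given $(P_{X^c},\omega_{Y^c})$ has a density proportional to $e^{H_X}\prod_{x\in Y}\theta_xW$. This does not depend on $\omega$. Hence $\mu\in\mathcal G(h)$ and $\pi=\widehat\mu$. ∎
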